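# Thermalization of a centrally coupled spin chain on the kinetic time scale

Claude

*Autonomous unpublished manuscript*

**Abstract.** A disordered Ising chain of $L$ spins, coupled to a central qudit with strength $\gamma=\lambda/\sqrt L$, has a thermodynamic limit in which the spins are frozen at every fixed time. Ng *et al.* described this limit, continued it perturbatively to $t\sim1/\gamma$, and predicted many-body localization at late times. Here we determine the limit on the longer scale $t=s/\gamma^2$, for every $s$, and find that the chain thermalizes. For typical disorder and typical initial spin configurations, we prove that the spins follow a Markov spin-flip process. Its rates are given by the power spectrum of a single qudit driven by Gaussian noise, which we show to be strictly positive at all frequencies. The Edwards–Anderson order parameter therefore converges to an exponentially decaying function of $\gamma^2t$. All but a vanishing fraction of the eigenstates are locally at infinite temperature. The results hold for every $\lambda>0$ and for arbitrary disorder strength, Ising coupling and qudit size.

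## I. Introduction

A cavity mode or a central spin can be used to read out a many-body system. It also connects every site to every other one, and so it may destroy the many-body localization (MBL) that it is meant to detect. For a two-level center, resonance counting and exact diagonalization suggest that localization requires the coupling to vanish roughly as $1/L$ [2,3]. A qudit with a large level spacing resembles a periodic drive, and has been argued to be more favorable to localization [4,5].

Ng *et al.* [1] simulated a qudit coupled to a random-field Ising chain of up to 96 spins. For $\gamma\propto L^{-1/2}$ they showed, extending an argument of Makri [6], that the chain acts as a Gaussian bath at fixed times. Their perturbation theory reaches $t\sim1/\gamma$, and their data collapse roughly as a function of $\gamma^2t$ at later times. A mean-field estimate placed the localization threshold at $\gamma\sim L^{-1/6}$, which led them to predict MBL for the scaled coupling.

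In this work we prove that the collapse in $\gamma^2t$ becomes exact at infinite temperature, and we identify the limiting curve. It decays to zero. The predicted localization, and with it the $L^{-1/6}$ threshold, therefore fails as $L\to\infty$.

The limit has the form suggested by Fermi's golden rule. The weak-coupling theorem of Davies [7] does not apply, however, because there is no external reservoir. Each spin relaxes into the other $L-1$ spins, over a time long enough to resolve their discrete frequencies. Kinetic limits of closed many-body quantum systems are difficult in general. For comparison, the recent result for lattice fermions at equilibrium [8] holds for short kinetic times.

Our main step is an irreversibility estimate that holds at all kinetic times. It combines a light cone in the variables Fourier conjugate to the random fields with three earlier ideas: disorder as an auxiliary quantum coordinate [9], outgoing waves in the sense of Lax and Phillips [10], and the use of an invariant state to discard rare events [11].

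Section II defines the model and the limiting process. Section III states three estimates, from which Sec. IV derives the results. The estimates are proved in the Supplemental Material.

## II. Model

We take the Hamiltonian of Ref. [1] on a ring,

$$
H=H_0+\Omega\tau^z+\gamma V\sum_{i=1}^LX_i,\qquad H_0=\sum_{i=1}^L\Big(\tfrac12\omega_iZ_i+gZ_iZ_{i+1}\Big),\qquad \gamma=\frac{\lambda}{\sqrt L}. \tag{1}
$$

Here $X_i,Z_i$ are Pauli matrices, $\tau^z=\sum_{n=1}^dn|n\rangle\langle n|$, $\tau^+=\sum_{n<d}|n+1\rangle\langle n|$ and $V=\tau^++\tau^-$. The fields $\omega_i$ are independent, with uniform density $\rho$ on $[-2h,2h]$. The parameters $d\ge2$, $h,\Omega,\lambda>0$ and $g\in\mathbb R$ are fixed and arbitrary.

We write $\operatorname{tr}$ for the normalized trace, $\langle A\rangle=\mathbb E\operatorname{tr}A$, and $\|A\|_p=\langle|A|^p\rangle^{1/p}$. The operator norm, maximized over the fields, is $\|A\|$. The full dynamics is $\alpha_t(A)=e^{iHt}Ae^{-iHt}$. For an operator on the chain we write $a(t)=e^{iH_0t}ae^{-iH_0t}$. Thus

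$$
X_i(t)=X_ie^{-iE_it},\qquad E_i=Z_i\big[\omega_i+2g(Z_{i-1}+Z_{i+1})\big],\qquad
\kappa(t):=\langle X_i(t)X_i\rangle=\frac{\sin2ht}{2ht}\cos^22gt. \tag{2}
$$

The superoperator $m_i=\frac12[Z_i,\cdot\,]$ has eigenvalues $0,\pm1$. Let $\mathsf P$ project onto operators with all $m_i=0$. It retains all expectation values in states with a definite spin configuration.

At infinite temperature the Gaussian bath is a classical noise, as is familiar from central spin models [12]. Let $\phi$ be the centered stationary Gaussian process with covariance $\kappa$, and define

$$
i\dot U=\big(\Omega\tau^z+\lambda\phi(t)V\big)U,\qquad U(0)=1,\qquad V_\phi(t)=U(t)^\dagger VU(t),
$$

$$
c(t)=\mathbb E\operatorname{tr}[VV_\phi(t)],\qquad S(\omega)=\int_{\mathbb R}c(t)e^{i\omega t}\,dt. \tag{3}
$$

By stationarity, $c$ is real, even and positive definite. The limiting spin process has the generator

$$
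\mathcal Gb=\sum_iS(E_i)\,(X_ibX_i-b), \tag{4}
$$

which acts on functions $b$ of the $Z_j$ and the fields. Spin $i$ flips at rate $S(E_i)$. Since $S$ is even, this rate depends on the two neighbors but not on $Z_i$. The process is therefore reversible for the uniform measure.

## III. Analytical method

We use the following scales, which are not optimized:

$$
T=L^{1/1000},\quad \Delta_0=T^6,\quad \Delta=T^{24},\quad R=T^{1/40},\quad \epsilon=R^{-4},\quad r=40000 .
$$

Note that $R^r=L$. Constants $C$ do not depend on $L$. We write $O(x^{-\infty})$ for a quantity that is $O(x^{-n})$ for every $n$.

Fix an interval $\Lambda$ of sites, independent of $L$. Call a bounded chain operator *local* if it acts on $\Lambda$ and depends only on the fields there. Let $\beta_t$ be the dynamics with the qudit couplings of $\Lambda$ switched off. For $j\in\Lambda$, the operator $\beta_t(V)$ commutes with $Z_j$ and is independent of $\omega_j$.

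To avoid the sharp edges of $\rho$, choose a real, even, smooth function $\varphi$ with $\int\varphi^2=1$, $\varphi^2\le2\rho$ and $\varphi(0)\ne0$. *Mark* each site outside $\Lambda$ independently with probability $1/2$. Draw its field from $\varphi^2$ if it is marked, and from $2\rho-\varphi^2$ otherwise. This does not change the law of the fields. Define

$$
\mathsf D=\prod_{i\ \rm marked}(1-\epsilon m_i^2),\qquad \Phi=(1-\mathsf D)^r\beta_T(V),\qquad Y_v=V\beta_v(V)-c(v). \tag{5}
$$

The map $\mathsf D$ is an average of conjugations, in which each marked $Z_i$ is applied with probability $\epsilon/2$. Hence $\|\Phi\|\le C$.

**Lemma 1.** $c(t)=O(|t|^{-\infty})$, and $S(\omega)>0$ for every real $\omega$.

**Lemma 2.** For $|v|\le T$ and all real $\nu$,

$$
\Big\|\frac1{\Delta_0}\int_0^{\Delta_0}e^{i\nu u}\beta_u(Y_v)\,du\Big\|_2\le CT^{-2},\qquad \|\beta_T(V)-\Phi\|_2\le CT^2L^{-1/2}.
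$$

**Lemma 3.** For local $a$ and any $s_0<\infty$,

$$
\sup_{0\le\gamma^2t\le s_0}\|\mathsf P\alpha_t(\Phi a)\|_2\le C\|a\|\,T^7/L .
$$

Lemma 2 says that by time $T$ the operator $V$ has spread over many spins. Lemma 3 excludes a later echo. Its mechanism is as follows. A factor $\sigma_i^\pm$ acquires the phase $e^{\pm i\omega_it}$, so it moves at unit speed in the variable conjugate to $\omega_i$. Nothing moves faster. The factors present in $\Phi$ thus form a front that cannot be replenished. We show that each leaves the front at a rate of at most $C\gamma^2$, so that it is very unlikely for all of them to do so.

## IV. Results for scaled coupling

### A. Kinetic limit

**Theorem.** Let $b$ be a bounded function of finitely many $Z_j$ and $\omega_j$. For every $s_0<\infty$,

$$
\lim_{L\to\infty}\ \sup_{0\le\gamma^2t\le s_0}\big\|\mathsf P\alpha_t(b)-e^{\gamma^2t\mathcal G}b\big\|_2=0. \tag{6}
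$$

The norm is a mean square over samples and initial configurations. Equation (6) therefore describes an individual typical sample.

*Proof.* Choose $\Lambda$ to contain the sites on which $b$ depends, together with their neighbors. We first record two averaging estimates.

Let $a$ be local. Let $A$ commute with $Z_j$ and be independent of $\omega_j$ for all $j\in\Lambda$. These properties pass to $\beta_w(A)$, and Duhamel's formula gives

$$
\|\alpha_w(Aa)-\beta_w(A)a(w)\|_2\le C\gamma w\|A\|_2 .
$$

The operator $a(w)$ is a sum of boundedly many terms $e^{i\nu w}a_\nu$, where $\nu=\sum_{j\in\Lambda}m_j\omega_j+\text{const}$. If $\mathsf Pa=0$, every $\nu$ contains some $\pm\omega_j$. Plancherel's theorem in that variable gives, for $\ell=L^{1/3}$,

$$
\Big\|\frac1\ell\int_0^\ell\alpha_w(Aa)\,dw\Big\|_2\le C(\ell^{-1/2}+\gamma\ell)\|A\|_2\le CL^{-1/6}\|A\|_2 . \tag{7}
$$

For any local $a$, conditioning on the fields in $\Lambda$ and using Lemma 2 gives

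$$
\Big\|\frac1{\Delta_0}\int_0^{\Delta_0}\alpha_w(Y_va)\,dw\Big\|_2\le CT^{-2}. \tag{8}
$$

The same holds with $Y_v^\dagger$.

Put $X_\Lambda=\sum_{j\in\Lambda}X_j$ and $J=i[X_\Lambda,b]$, so that $\frac d{dt}\alpha_t(b)=\gamma\alpha_t(VJ)$. The operator $\beta_u(J)=J(u)$ is local, and $\mathsf PJ(u)=0$. Differentiating $\alpha_{t-u}\beta_u(VJ)$ in $u$ yields

$$
\frac d{dt}\alpha_t(b)=\gamma\,\alpha_{t-T}\big(\beta_T(V)J(T)\big)+i\gamma^2\int_0^T\alpha_{t-u}\big([VX_\Lambda,\beta_u(V)J(u)]\big)\,du . \tag{9}
$$

Apply $\mathsf P$ and integrate from $T$ up to a time of at most $s_0/\gamma^2=O(L)$. The omitted interval $[0,T]$ changes $b$ by $O(\gamma T)$.

In the first term, split $\beta_T(V)$ into $\Phi$ and the remainder. By Lemma 3, $\Phi$ contributes $O(\gamma T^7)$. By Lemma 2 and Eq. (7), the remainder contributes $O(\gamma L\cdot L^{-1/6}\cdot T^2L^{-1/2})$. Both tend to zero.

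In the second term, $\|[X_\Lambda,\beta_u(V)]\|\le C\gamma u$. The commutator in Eq. (9) is therefore

$$
c(u)[X_\Lambda,J(u)]+Y_uX_\Lambda J(u)-Y_u^\dagger J(u)X_\Lambda+O(\gamma T).
$$

By Eq. (8), the terms containing $Y_u$ contribute $O(1/T)$. The last term contributes $O(\gamma T^2)$. In what remains we may drop the time shift $u$ and extend the $u$ integral to infinity, by Lemma 1. This leaves $\gamma^2\int\mathsf P\alpha_t(\mathcal K)\,dt$, with the local operator

$$
\mathcal K=-\int_0^\infty c(u)\,[X_\Lambda,[X_\Lambda(u),b]]\,du .
$$

Equation (7) with $A=1$ removes $\mathcal K-\mathsf P\mathcal K$. Only equal sites contribute to $\mathsf P\mathcal K$, and Eq. (2) gives

$$
[X_j,[X_j(u),b]]=2\cos(E_ju)\,(b-X_jbX_j).
$$

Hence $\mathsf P\mathcal K=\mathcal Gb$. We have shown that, in $\|\cdot\|_2$ and uniformly for $\gamma^2t\le s_0$,

$$
\mathsf P\alpha_t(b)=b+\gamma^2\int_0^t\mathsf P\alpha_{t'}(\mathcal Gb)\,dt'+o(1). \tag{10}
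$$

Each $\mathcal G^nb$ again satisfies the hypothesis of the theorem. Iterating Eq. (10) produces the first $n$ terms of the exponential series, with an error of at most $s_0^n\|\mathcal G^nb\|/n!+o(1)$.

It remains to bound $\mathcal G^nb$. If a function depends on the spins of an interval, only terms of Eq. (4) inside the interval act on it. The interval grows, by one site, only when an endpoint acts. There are at most $\binom nj2^j(|\Lambda|+j)^{n-j}$ sequences of $n$ terms with $j$ growth steps. With $x=2s_0\sup S$, this gives

$$
\sum_n\frac{s_0^n}{n!}\|\mathcal G^nb\|\le\|b\|\sum_j\frac{(2x)^j}{j!}e^{x(|\Lambda|+j)}<\infty, \tag{11}
$$

with termwise bounds independent of $L$. Let $L\to\infty$ and then $n\to\infty$. ∎

### B. Spin glass order and eigenstates

Start from a spin configuration $\sigma$ and any state of the qudit. The order parameter $q_{\rm EA}(t)$ of Ref. [1] is the expectation of $L^{-1}\sum_i\sigma_i\alpha_t(Z_i)$. On the infinite chain, define

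$$
Q(s)=\langle Z_0\,e^{s\mathcal G}Z_0\rangle,\qquad \bar S=\int c(t)\kappa(t)\,dt,\qquad S_{\min}=\min_{|\omega|\le2h+4|g|}S(\omega)>0 .
$$

**Corollary 1.** For uniformly random $\sigma$, $q_{\rm EA}(s/\gamma^2)\to Q(s)$ in mean square, and

$$
e^{-2\bar Ss}\le Q(s)\le e^{-2S_{\min}s}. \tag{12}
$$

For $g=0$, the convergence holds for every prescribed $\sigma$, including the super-Néel state, and $Q(s)=\int\rho(\omega)e^{-2sS(\omega)}d\omega$.

*Proof.* By the theorem and translation invariance, $q_{\rm EA}$ is within $o(1)$ of $L^{-1}\sum_i\sigma_i(e^{s\mathcal G}Z_i)(\sigma)$. By Eq. (11), the summands are uniformly approximated by variables with a finite range of dependence. The law of large numbers therefore applies.

The lower bound in Eq. (12) is Jensen's inequality, since $\mathcal G$ is self-adjoint and $Q'(0)=-2\bar S$. For the upper bound, the Dirichlet form of $\mathcal G$ is at least $S_{\min}$ times that of independent unit-rate flips. The latter has gap 2.

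For $g=0$, conjugation by $X_i$ reverses both $\sigma_i$ and $\omega_i$. The law of $q_{\rm EA}$ is then the same for all $\sigma$. ∎

**Corollary 2.** Let $A$ be a fixed operator on the qudit and finitely many spins. For any orthonormal eigenbasis $\{\psi\}$ of $H$,

$$
\lim_{L\to\infty}\mathbb E\,\frac1{d\,2^L}\sum_\psi\big|\langle\psi|A|\psi\rangle-\operatorname{tr}A\big|^2=0. \tag{13}
$$

*Proof.* For traceless $A$, the expression is at most $\|t^{-1}\int_0^t\alpha_u(A)\,du\|_2^2$, for every $t$. By linearity, take $A=x\otimes a$, with $x$ acting on the qudit. There are three cases.

- If $\mathsf Pa=0$, use Eq. (7).
- If $a$ is diagonal and $\operatorname{tr}x=0$, then $\alpha_u(A)=\alpha_u(x)a+O(\gamma u)$. Let $L\to\infty$ and then $t\to\infty$, using Eq. (B1) and Lemma 4 below.
- If $x=1$ and $a$ is diagonal and traceless, take $t=s/\gamma^2$. The theorem and the gap of $\mathcal G$ bound the limit by $\|a\|_2^2/(sS_{\min})$. Let $s\to\infty$. ∎

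In particular, the eigenstate parameter $q=L^{-1}\sum_i\langle\psi|Z_i|\psi\rangle^2$ tends to zero for all but a vanishing fraction of eigenstates. The entanglement entropy of any fixed block of spins tends to its maximal value.

## V. Conclusions

With $\gamma=\lambda/\sqrt L$, the centrally coupled chain retains its initial state for $t\ll L$ and then loses it according to the spin-flip process (4). The mean-field argument for localization accounts only for the static transverse field that the qudit exerts. The fluctuating part of this field has weight at every frequency, however large $\Omega$ is, and it relaxes every spin.

The results have three limitations. They are asymptotic and give no useful error bound at the simulated sizes. For $g\ne0$, the dynamical statement concerns typical configurations and does not cover the particular super-Néel quench of Ref. [1], although Corollary 2 involves no initial state. Finally, we have not determined the half-chain entanglement or the smaller coupling scale at which localization sets in.

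---

# Supplemental Material

## Appendix A: The qudit in Gaussian noise

Let $\kappa_1(t)=\langle 1_{\{i\text{ marked}\}}X_i(t)X_i\rangle$ be the part of $\kappa$ due to marked sites. Its spectral density lies between $\varphi^2/4$ and the bounded spectral density of $\kappa$.

Choose a real Schwartz function $f$ with $\int f\neq0$, whose Fourier transform is sufficiently small and supported sufficiently near zero. Put $f_a=f(\cdot-a)$. Parseval's identity for Fourier series gives the inequality of kernels

$$
\sum_{a\in\mathbb Z}f_a\otimes f_a\le\kappa_1. \tag{A1}
$$

On square-integrable matrix-valued functionals of the noise, define the unitary group

$$
(\mathsf U_t\chi)(\phi)=U(t)^\dagger\,\chi(\phi(t+\cdot))\,U(t).
$$

### 1. Test paths

The law of $\phi$ has full support in the topology of locally uniform convergence. Indeed, a compactly supported measure that annihilates $\phi$ has an entire Fourier transform vanishing on an interval, and so it is zero.

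Let $V'=i(\tau^+-\tau^-)$ and $t_*=\pi/(2\Omega)$. Let $\vartheta$ be the odd function that vanishes on $[0,D]$, rises with slope $\Omega$ on $[D,D+t_*]$, and equals $\pi/2$ afterwards. We claim that

$$
V_*(t)=\cos\vartheta(t)\,V+\sin\vartheta(t)\,V' \tag{A2}
$$

lies in the support of the law of $V_\phi$.

The sloped parts are produced by $\phi=0$. For constant $\phi=\mu$ with $|\mu|\to\infty$, the propagator approaches $e^{-i\lambda\mu Vt}$ up to a phase. This is because $V$ has simple spectrum, and reflection symmetry makes the diagonal part of $\tau^z$ in its eigenbasis a scalar. A large constant field thus produces the flat parts. Using $+\mu$ and $-\mu$ for equal times makes $U(\pm D)$ tend to a phase, which proves the claim.

For large $D$ and a much larger integer $a_*$, the matrices $\int f_0V_*$ and $\int f_{a_*}V_*$ are close to $V\int f$ and $V'\int f$. Since $\tau^\pm$ generate all $d\times d$ matrices, the functional

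$$
\Gamma(V_\phi)=\min_{\operatorname{tr}x=0,\ |x|=1}\ \sum_{a\in\{0,a_*\}}\Big|\Big[\int f_aV_\phi,\,x\Big]\Big|^2 \tag{A3}
$$

is positive at $V_*$. Here $|x|$ is the Hilbert–Schmidt norm. The functional is continuous, so $\Gamma_*=\mathbb E\,\Gamma>0$.

### 2. Mixing

Let $\mathsf R(\ell)$ be the map $x\mapsto U(\ell)^\dagger xU(\ell)$ on traceless matrices.

**Lemma 4.** For large $\ell$, put $\varepsilon=\ell^{-1/10}$. There is a decomposition $\phi=\psi+\zeta$ into independent Gaussian processes such that $\zeta$ has covariance at most $\varepsilon\kappa_1$ and

$$
\mathbb E\,\|\mathbb E_\zeta\mathsf R(\ell)\|+\mathbb E\int_{\mathbb R\setminus[0,\ell]}|\zeta|=O(\ell^{-\infty}).
$$

*Proof.* Divide $[0,\ell]$ into $n=\lfloor\ell^{3/4}\rfloor$ equal blocks. Let $t_j$ be an integer nearest the center of block $j$. Set

$$
\zeta=\sqrt\varepsilon\sum_j\sum_{a\in\{0,a_*\}}\xi_{ja}f_{t_j+a},
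$$

with independent standard normal $\xi_{ja}$. By Eq. (A1), the process $\psi$ exists and has covariance at most $\kappa$. Cutting each pulse off outside its own block costs $O(\ell^{-\infty})$. After this, $\mathbb E_\zeta\mathsf R(\ell)$ is a product of block averages $\mathbb E_\xi\mathsf R_j$.

Up to unitary factors that depend only on $\psi$, the map $\mathsf R_j$ sends a unit matrix $x$ to

$$
x+i\lambda\sqrt\varepsilon\sum_a\xi_{ja}[y_{ja},x]+O(\varepsilon|\xi_j|^2).
$$

Here $y_{ja}$ is the integral of $f_{t_j+a}V_\psi$ over the block, with the evolution started at $t_j$. Let $\Gamma_j(\psi)$ be Eq. (A3) formed from these two matrices. Since $\mathsf R_j$ preserves norms, $1-|\mathbb E_\xi\mathsf R_jx|^2$ is the variance of $\mathsf R_jx$. Hence

$$
\|\mathbb E_\xi\mathsf R_j\|^2\le1-\lambda^2\varepsilon\Gamma_j+C\varepsilon^{3/2}.
$$

Each $\Gamma_j$ is $C$-Lipschitz in the $L^1$ norm of the noise on its block. Therefore $\mathbb E\,\Gamma_j\to\Gamma_*$ uniformly in $j$, and $\sum_j\Gamma_j$ is $C\sqrt\ell$-Lipschitz in $L^2$. By Gaussian concentration, $\sum_j\Gamma_j\ge n\Gamma_*/2$ except with probability $e^{-n^2/(C\ell)}$. When this inequality holds, the product of the block averages has norm at most $e^{-\varepsilon n/C}$. ∎

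Lemma 4 immediately gives $c(t)=O(|t|^{-\infty})$. We need two further consequences.

First, let $\phi,\phi'$ have covariance $\kappa$ and cross-covariance $\kappa-\epsilon\kappa_1$. Apply the lemma with $\ell=T$, so that $\varepsilon=\epsilon$. We can take $\zeta$ independent of $(\psi,\phi')$, and so

$$
\mathbb E\operatorname{tr}[V_\phi(T)V_{\phi'}(T)]=O(T^{-\infty}). \tag{A4}
$$

Second, let $Y=VV_\phi(v)-c(v)$. For $\ell\ge|v|$ and real $\nu$,

$$
\Big\|\int_0^\ell e^{i\nu u}\mathsf U_uY\,du\Big\|_2^2\le C\ell(1+|v|)^2. \tag{A5}
$$

To see this, split $Y$ into scalar and traceless parts. The scalar part has mean zero. The functional derivative of its integral is $O(|v|)$ and is supported on an interval of length $O(\ell)$, so the Gaussian Poincaré inequality applies. For the traceless part and $u\ge4|v|$, the correlation at lag $u$ has the form $\mathbb E\operatorname{tr}[x^\dagger\mathsf Rx']$. Here $\mathsf R$ is the evolution over $[|v|,u-|v|]$, and $x,x'$ are bounded traceless Lipschitz functions of the noise outside that interval. Lemma 4 bounds this correlation by $O(u^{-\infty})$.

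### 3. Positivity of the spectrum

Suppose that $S(\omega)=0$. Since $S$ is smooth and nonnegative, it vanishes quadratically there. The spectral theorem then gives the usual coboundary representation: for some traceless square-integrable $\chi$,

$$
e^{i\omega t}\mathsf U_t\chi=\chi+F(t),\qquad F(t)=\int_0^te^{i\omega v}V_\phi(v)\,dv. \tag{A6}
$$

Let $\partial$ be the weak derivative with respect to $\phi$ in the direction $f_a$. This is a Cameron–Martin direction by Eq. (A1). Consider

$$
\partial\,\mathsf U_t\chi-i\lambda\Big[\int_0^tf_aV_\phi,\ \mathsf U_t\chi\Big].
$$

If $\chi$ is a smooth compactly supported function of finitely many values of $\phi$, this tends to zero as $|t|\to\infty$, because $f_a(t+\cdot)\to0$. By Gaussian integration by parts, its pairing with a fixed smooth test functional is bounded by $C\|\chi\|_2$, uniformly in $t$. It therefore tends weakly to zero for every square-integrable $\chi$.

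Now insert Eq. (A6) and use $\partial F(t)=i\lambda\int_0^tf_a(v)[V_\phi(v),F(t)-F(v)]\,dv$. The result is

$$
\partial\chi=i\lambda\int_0^{\pm\infty}f_a(v)[V_\phi(v),\chi+F(v)]\,dv
$$

for both signs. Subtracting, we obtain almost surely

$$
\int_{\mathbb R}f_a(v)\,[V_\phi(v),\chi+F(v)]\,dv=0\qquad\text{for all }a\in\mathbb Z. \tag{A7}
$$

Take samples satisfying Eq. (A7) with $V_\phi\to V_*$, for any large $D$. Since $\Gamma(V_*)>0$ for a suitable $a_*$, their matrices $\chi$ stay bounded. Thus Eq. (A7) also has a solution for $V_*$.

On each outer flat part of $V_*$, the commutator in Eq. (A7) is constant. Sending $a\to\pm\infty$ shows that both $\chi+F(\pm(D+t_*))$ commute with $V'$. Since $[V,V']\ne0$, the coefficient of $V$ in their difference vanishes:

$$
\int_{\mathbb R} e^{i\omega v}\cos\vartheta(v)\,dv=0\qquad\text{for all large }D.
$$

This is false for $\omega=0$. For $\omega\ne0$ the integral equals $(2\Omega/\omega)\operatorname{Im}(e^{i\omega D}z)$, where $z=\int_0^{t_*}e^{i\omega v}\sin\Omega v\,dv$. Hence $z=0$. But

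$$
i\omega z=e^{i\omega t_*}-\int_0^{t_*}e^{i\omega v}\,\Omega\cos\Omega v\,dv,
$$

and the last integral has modulus less than one. This contradiction completes the proof of Lemma 1. ∎

## Appendix B: Error of the Gaussian limit

In the interaction picture with respect to $H_0$, the qudit evolves as in Eq. (3), with $\phi$ replaced by $\hat\phi(t)=L^{-1/2}\sum_iX_i(t)$. Let $W$ be a product of boundedly many qudit matrices and such propagators or their adjoints, over times of size at most $\ell\ge1$. Then

$$
\big|\langle W\rangle-\langle W\rangle_{\rm Gauss}\big|\le C\ell^4/L. \tag{B1}
$$

We prove this by Lindeberg replacement. Couple the qudit to $\sum_i[a_iX_i(t)+b_i\phi_i(t)]$, where the $\phi_i$ are independent copies of $\phi$. The expectation is even in each $b_i$, and also in each $a_i$ by conjugation with $Z_i$. Derivatives of order $n\le4$ are $O(\ell^n)$ by Duhamel's formula. Changing $(a_i,b_i)$ from $(\gamma,0)$ to $(0,\gamma)$ therefore costs

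$$
\tfrac12\gamma^2(\partial_{b_i}^2-\partial_{a_i}^2)\langle W\rangle\big|_{a_i=b_i=0}+O(\gamma^4\ell^4).
$$

By evenness, setting $a_j=0$ for $|j-i|\le2$ in the first term costs another $O(\gamma^4\ell^4)$. The spins $i,i\pm1$ and the field $\omega_i$ then occur only in the two inserted factors $X_i(t)X_i(t')$. These average to $\kappa(t-t')$, so the first term vanishes. Summing over $i$ proves Eq. (B1). Switching off the couplings in $\Lambda$ adds only $O(\gamma^2\ell^2)$.

Apply Eq. (B1) to $\langle Y_v^\dagger\beta_u(Y_v)\rangle$ and use Eq. (A5). The square of the first norm in Lemma 2 is then at most $C(T^2/\Delta_0+\Delta_0^4/L)\le CT^{-4}$.

For the second norm, $0\le1-(1-\mathsf D)^r\le r\mathsf D$ and $\mathsf D^2\le\mathsf D$ give

$$
\|\beta_T(V)-\Phi\|_2^2\le r^2\langle\beta_T(V)\,\mathsf D\beta_T(V)\rangle .
$$

In the second factor, $\mathsf D$ reverses the sign of each marked coupling with probability $\epsilon/2$. The same replacement argument applies, with two noises of cross-covariance $\kappa-\epsilon\kappa_1$. By Eq. (A4), the right side is $O(T^4/L)$. This proves Lemma 2. ∎

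## Appendix C: High moments of time averages

In this appendix and the next, we replace $\varphi$ by a function $\varphi_R$ whose Fourier transform is supported in $(-R,R)$. It is obtained by a smooth cutoff and normalization, and it is uniformly bounded in $L^1$ and $L^\infty$. The joint law of the fields changes by $O(L^{-\infty})$ in total variation. This affects neither Lemma 2 nor the statement of Lemma 3. The fields remain independent with bounded densities.

**Lemma 5.** For $|v|\le T$ and $p=\lceil T^4\rceil$, the operator $G=\Delta^{-1}\int_0^\Delta\alpha_u(V\alpha_v(V))\,du-c(v)$ satisfies $\|G\|_p\le CT^{-2}$.

*Proof.* We use the matrix Efron–Stein inequality [13]. Let $B$ be a bounded Hermitian matrix function of independent variables, and let $B^{[i]}$ result from resampling the $i$th variable. For integer $p\ge1$,

$$
\|B-\mathbb EB\|_{2p}\le\sqrt{2p}\,\Big\|\sum_i\mathbb E'(B^{[i]}-B)^2\Big\|_p^{1/2}, \tag{C1}
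$$

where $\mathbb E'$ averages over the resampling. We apply it to a chain operator conjugated by a uniformly random Pauli string. The mean is then the scalar $\langle B\rangle$, and $B^{[i]}$ is obtained by resampling $\omega_i$ and conjugating with a random Pauli matrix on site $i$. In particular, a spatial average of bounded finite-range terms is within $C\sqrt{p/L}$ of its scalar mean in $\|\cdot\|_p$.

Let $G_0$ be defined like $G$, with $\Delta_0$ in place of $\Delta$. Let $B$ be the normalized partial trace of $G_0^\dagger G_0$ over the qudit. Then $G_0^\dagger G_0\le d^2B$, and $\langle B\rangle\le CT^{-4}$ by Lemma 2. Also $G=\Delta^{-1}\int_0^\Delta\alpha_u(G_0)\,du+O(\Delta_0/\Delta)$. Operator convexity of $A\mapsto A^\dagger A$ gives

$$
\|G\|_p^2\le C\Big\|\frac1\Delta\int_0^\Delta\alpha_u(B)\,du\Big\|_p+CT^{-4}. \tag{C2}
$$

The commutator $[\hat\phi(t),\hat\phi(t')]$ is a traceless spatial average, so its $p$-norm is $O(\sqrt{p/L})$. The operator $B$ is built from propagators over times $O(\Delta_0)$. Duhamel's formula therefore gives $\|[\hat\phi(t),B]\|_p\le C\Delta_0\sqrt{p/L}$. Consequently we may replace $\alpha_u(B)$ by its free evolution $B(u)$, at a cost $C\Delta\Delta_0\sqrt{p/L}\le CT^{-4}$.

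Put $\bar B=\Delta^{-1}\int_0^\Delta B(u)\,du$. Let $B'(t)$ be its derivative with respect to a scalar field added to $\hat\phi(t)$. Each $B(u)$ involves only times within $O(\Delta_0)$ of $u$. Thus $\|B'(t)\|\le C\Delta_0/\Delta$, and $B'$ is supported in $|t|\le2\Delta$.

Resampling site $i$ changes $\hat\phi$ by $L^{-1/2}\delta_i$, where $\delta_i(t)=\sum_{|j-i|\le1}[X_j(t)^{[i]}-X_j(t)]$. This operator commutes with $\hat\phi(t')$ up to $O(L^{-1/2})$ in norm. Expanding to first order and moving $\delta_i$ to the left gives

$$
\bar B^{[i]}-\bar B=L^{-1/2}\int\delta_i(t)B'(t)\,dt+O(\Delta_0^2/L).
$$

The sum in Eq. (C1) is therefore at most

$$
2\iint B'(t)^\dagger K(t,t')B'(t')\,dt\,dt'+C\Delta_0^4/L,\qquad K(t,t')=\frac1L\sum_i\mathbb E'\,\delta_i(t)\delta_i(t').
$$

Replacing $K$ by its scalar mean costs $C\Delta_0^2\sqrt{p/L}$. This mean is a bounded kernel on $L^2(\mathbb R)$, because the flip energies $E_j$ have bounded densities. The double integral is thus at most $C\int\|B'\|^2\le C\Delta_0^2/\Delta=CT^{-12}$. Equation (C1) now gives $\|\bar B\|_p\le\langle B\rangle+C\sqrt p\,T^{-6}\le CT^{-4}$, and Eq. (C2) finishes the proof. ∎

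## Appendix D: Survival of the front

We now prove Lemma 3, taking $\|a\|\le1$. All site indices in this appendix refer to marked sites.

### 1. Light cone

Set $\Psi'(t)=\alpha_t(\Phi a)\prod_i\varphi_R(\omega_i)$. We regard it as a square-integrable operator-valued function, with Lebesgue measure for the marked fields and the probability law for the marks and the other fields. After Fourier transformation, with $e^{ik_i\omega_i}$ located at $k_i$, the dynamics becomes

$$
\partial_t\Psi=\sum_i\big(-m_i\partial_{k_i}+i\gamma\,\mathcal C_i\big)\Psi+i\mathcal L'\Psi,\qquad\mathcal C_i=[VX_i,\cdot\,]. \tag{D1}
$$

Here $\mathcal L'$ contains the qudit, Ising and unmarked terms. It commutes with every $k_i$ and $m_i$. The operator $\mathcal C_i$ changes $m_i$ by $\pm1$ and preserves the other $m_j$ and all $k_j$. All speeds are at most one, so $\Psi'(t)$ is supported in $|k_i|<R+T+t$.

Define the commuting projections and counts

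$$
n_i=1(|k_i|>R+t),\qquad o_i=1(m_ik_i>R+t),\qquad N=\sum_in_i,\qquad M=\sum_io_i .
$$

Thus $N$ counts the sites in the front, and $M\le N$ counts those that move with it. The range of $\mathsf P$ lies in $\{M=0\}$.

For any function $w$, the continuity equation of (D1) gives

$$
\frac d{dt}\big(\Psi,w(N)\Psi\big)=\sum_{i,\pm}\Big(\Psi,(1\mp m_i)\,[w(N_i)-w(N_i+1)]\,\Psi\Big)_{k_i=\pm(R+t)}, \tag{D2}
$$

where $N_i=N-n_i$. This holds for smooth data and extends to $L^2$ data in time-integrated form. In particular, the expectation of an increasing function of $N$ cannot grow.

### 2. Initial data

The operator $\Phi$ is a linear combination, of bounded total weight, of copies of $\beta_T(V)$ with some couplings reversed. In each copy, regard the couplings $\gamma_i$ as separate parameters.

The vector $n_i\Psi'(0)$ vanishes at $\gamma_i=0$, and each derivative in a coupling costs $CT$. Hence $\|\prod_{i\in I}n_i\Psi'(0)\|_2\le C(C\gamma T)^{|I|}$ for every set $I$. Expanding $8^N=\prod_i(1+7n_i)$ shows that its expectation is at most $Ce^{CT^2}$. Therefore

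$$
\|2^N1(N>T^3)\Psi'(0)\|_2=O(L^{-\infty}). \tag{D3}
$$

Next consider $\bar n_i=m_i^2-o_i$ at time zero. Give site $i$ the coupling $\gamma_i'$ during the last $2R$ units of the evolution $\beta_T$, and $\gamma_i''$ before that. Then $\bar n_i\Psi'(0)$ vanishes at $\gamma_i'=\gamma_i''=0$. So does its $\gamma_i''$ derivative, because a factor created at $|k_i|<R$ that then moves freely for longer than $2R$ has $o_i=1$. Taylor's formula in each pair $(\gamma_i',\gamma_i'')$ gives

$$
\Big\|\prod_{i\in I}\bar n_i\Psi'(0)\Big\|_2\le C(C\gamma R+C\gamma^2T^2)^{|I|}.
$$

By the same exponential moment argument, the component with $\sum_i\bar n_i>R^3$ has norm $O(L^{-\infty})$.

On the subspace $\sum_im_i^2\le2R^3$, we have $(1-\mathsf D)^r\le(2\epsilon R^3)^r\le C/L$. Outside these two components, $M\ge R^3$. It follows that

$$
\|(1+M)^{-r}\Psi'(0)\|_2\le C/L. \tag{D4}
$$

Let $\Psi(t)$ solve (D1) with initial value $1(N\le T^3)\Psi'(0)$. By Eqs. (D2) and (D3), it satisfies $N\le T^3$ at all later times, and

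$$
\|2^N(\Psi-\Psi')(t)\|_2=O(L^{-\infty}). \tag{D5}
$$

### 3. Two short-time bounds

Each $o_j$ is constant along the free transport. Among the other terms of (D1), only $\mathcal C_j$ fails to commute with it, and only where $n_j=1$. Multiplying $\Psi$ by a fixed power of $1+M$ therefore adds to (D1) a linear term of norm at most $C\gamma T^3$. Together with Eq. (D4), this gives

$$
\|(1+M)^{-r}\Psi(t)\|_2\le C/L\qquad(0\le t\le3T). \tag{D6}
$$

For $t\ge T$, the vector $(n_i-o_i)\Psi(t)$ would vanish if $\gamma_i$ were zero during $[t-T,t]$. The reason is that a site which does not move with the front leaves it within time $T$. Differentiating in two such couplings gives, for $i\ne j$,

$$
\|(n_i-o_i)(n_j-o_j)\Psi(t)\|_2\le C\gamma^2T^2\|n_in_j\Psi(t-T)\|_2 .
$$

Summing the squares over $i$ and $j$ yields

$$
\|1(N-M\ge2)\Psi(t)\|_2^2\le CT^{10}/L^2\qquad(t\ge T). \tag{D7}
$$

### 4. Flux out of the front

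Let $\mathcal F(t)=\|(1+N)^{-r}\Psi(t)\|_2^2$, which is nondecreasing. Fix $t_0\ge T$ and a site $i$. We estimate the flux through the upper boundary in Eq. (D2). The lower boundary is its mirror image.

Put $W_i=(1+M-o_i)^{-r-1/2}$ and

$$
\chi(t,y)=W_i\Psi(t)\big|_{k_i=R+t+y}\quad(0<y<T),\qquad A_i=\|W_in_i\Psi(t_0)\|_2 .
$$

The flux is at most $C$ times the squared norm of the $m_i\ne1$ part of $\chi(t,0)$.

Let $\alpha^{(i)}$ be the dynamics with $\omega_i=\gamma_i=0$, and let $i\mathcal L^{(i)}$ be its generator. Then

$$
\partial_t\chi=(1-m_i)\partial_y\chi+i\mathcal L^{(i)}\chi+i\gamma\,\mathcal C_i\chi+\mathcal E(t)\chi,
$$

with no inflow at $y=T$. The term $\mathcal E$ comes from the weight. It commutes with $m_i$ and has norm at most $C\gamma T^3$.

Let $\chi_+(y)$ be the $m_i=1$ part of $\chi(t_0,y)$, and put $\eta=\gamma T^3\Delta$. Without the last two terms, the other parts leave $(0,T)$ within time $T$. Hence, in $L^2(dy)$,

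$$
\chi(t_0+u)=\alpha^{(i)}_u\chi_++O(\eta A_i)\qquad(T\le u\le2\Delta).
$$

Now integrate the $m_i\ne1$ components along their characteristics from $y=T$ to $y=0$, inserting this approximation in the source $i\gamma\,\mathcal C_i\chi$. For $2T\le u\le2T+\Delta$, their boundary value at time $t_0+u$ is

$$
i\gamma\,\alpha_u^{(i)}\int_0^T\big[\alpha^{(i)}_{v-u}(VX_i),\chi_+(v)\big]\,dv, \tag{D8}
$$

up to an error. By Cauchy–Schwarz, the squared $L^2(du)$ norm of the error is at most $C\gamma^2\Delta T\eta^2A_i^2\le C\gamma^2\Delta A_i^2$.

We have $\alpha^{(i)}_w(X_i)=\sum_{\nu=0,\pm4g}e^{i\nu w}X_{i,\nu}+O(\gamma|w|)$, with $\|X_{i,\nu}\|\le1$. The remainder gives an error of the same type. Since $V$ and $X_i$ commute, the factors $X_{i,\nu}$ can be placed outermost and bounded by their norms. Writing $V_w=\alpha^{(i)}_w(V)$, we are left with

$$
\int du\,\Big\|\int_0^Te^{i\nu v}V_{v-u}\chi_+(v)\,dv\Big\|_2^2
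=\Delta\iint e^{i\nu(v'-v)}\big(\chi_+(v),[c(v'-v)+G_{vv'}]\chi_+(v')\big)\,dv\,dv' \tag{D9}
$$

and its analogue with multiplication from the right, which is treated identically. Here

$$
G_{vv'}=\frac1\Delta\int_{2T}^{2T+\Delta}V_{v-u}V_{v'-u}\,du-c(v'-v).
$$

The term containing $c$ is at most $\Delta\|c\|_{L^1}A_i^2$. Let $\Pi_{vv'}$ be the spectral projection of $|G_{vv'}|$ onto values above $1/T$. Its complement contributes at most $\Delta A_i^2$. In the next step we show that

$$
\sup_v\int\|\Pi_{vv'}\chi_+(v')\|_2^2\,dv'=O(L^{-\infty}), \tag{D10}
$$

uniformly in $i$ and $t_0$. The flux of site $i$, integrated over the time step, is therefore at most $C\gamma^2\Delta[A_i^2+O(L^{-\infty})]$.

### 5. Rare events

The function $(1+n)^{-r-1/2}$ is the $n$th moment of a probability measure on $[0,1]$. Consequently

$$
W_i=\sum_{I\not\ni i}w_I\prod_{j\in I}o_j,\qquad |w_I|\le1 .
$$

Only sets with $|I|\le T^3$ act on $\Psi$. The sum restricted to these sets is bounded by $2^N$, so Eq. (D5) lets us replace $\Psi$ by $\Psi'$ in it.

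The advantage of $\Psi'$ is that its operator norm is at most $C\prod_j|\varphi_R(\omega_j)|$, pointwise in the fields and at all times. Fixing $k_i$ integrates $\omega_i$ against a phase. Each $o_j$ selects two windows of length $T$ in $k_j$, so it acts in $\omega_j$ by convolution with kernels of $L^2$ norm $O(\sqrt T)$. The term of $\chi_+(v')$ labeled by $I$ thus has operator norm at most

$$
C\prod_{j\in I}\theta(\omega_j)\prod_{j\notin I\cup\{i\}}|\varphi_R(\omega_j)|,\qquad\int\theta^2\le CT .
$$

Switching the couplings of $I\cup\{i\}$ on or off changes $G_{vv'}$ by at most $C\gamma\Delta T^3\le CT^{-2}$ in operator norm. With all of them on, it is a time translate of the operator in Lemma 5. With all of them off, it is independent of their fields and marks. So its $p$-norm is at most $CT^{-2}$ even conditionally on arbitrary values of these variables. By Markov's inequality, the conditional mean of $\operatorname{tr}\Pi_{vv'}$ is at most $(C/T)^p$.

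Each set $I$ therefore contributes at most $C(CT)^{T^3/2}(C/T)^{p/2}$ to $\|\Pi_{vv'}\chi_+(v')\|_2$. There are at most $(L+1)^{T^3}$ sets, while $p\ge T^4$. This proves Eq. (D10).

### 6. Iteration

We have $\sum_in_iW_i^2\le CN(1+M)^{-2r-1}$. Where $N-M\le1$, this is at most $C(1+N)^{-2r}$. Elsewhere it is at most $CT^3$, and Eq. (D7) applies. Hence $\sum_iA_i^2\le C\mathcal F(t_0)+CT^{13}/L^2$.

Sum the flux bounds with $t=t_0+2T$ and use the monotonicity of $\mathcal F$. For $t\ge3T$,

$$
\mathcal F(t+\Delta)\le\mathcal F(t)+C\gamma^2\Delta\big[\mathcal F(t)+T^{13}/L^2\big].
$$

Equation (D6) gives $\mathcal F(3T)\le C/L^2$. Iterating, we obtain $\mathcal F(t)\le Ce^{C\gamma^2t}T^{13}/L^2$.

Finally, $M=0$ implies either $N\le1$ or $N-M\ge2$. For $t\ge T$, Eq. (D7) therefore gives

$$
\|\mathsf P\Psi(t)\|_2^2\le C\mathcal F(t)+CT^{10}/L^2\le Ce^{C\gamma^2t}\,T^{13}/L^2 .
$$

For $t\le T$, the same bound follows from Eq. (D6). By Eq. (D5) it also holds for $\Psi'$, which proves Lemma 3. ∎
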